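# A short proof of the Axler–Zheng type theorem of Čučković and Şahutoğlu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb C^n$ be a smooth bounded pseudoconvex domain with compact $\bar\partial$-Neumann operator. Čučković and Shahutoğlu's theorem says that an operator $T$ in the Toeplitz algebra with continuous symbols is compact if its Berezin transform $\widetilde T$ vanishes at the boundary. We give a one-page proof by showing that $T$ differs from multiplication by $\widetilde T$ by a compact operator. The proof uses nothing about the geometry of the boundary or the boundary behaviour of the Bergman kernel, not even the weak convergence of the normalized kernels. It also removes the smoothness hypothesis.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain, $A^2\subset L^2=L^2(\Omega)$ its Bergman space, and $P:L^2\to A^2$ the orthogonal projection. The reproducing kernel $K_w\in A^2$ is defined by $f(w)=\langle f,K_w\rangle$ for $f\in A^2$. It depends continuously on $w\in\Omega$, and it is nonzero because $1\in A^2$. Put $k_w=K_w/\|K_w\|$. The Berezin transform of a bounded operator $S$ on $A^2$ is the continuous function
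$$\widetilde S(w)=\langle Sk_w,k_w\rangle,\qquad\text{which satisfies}\quad\|\widetilde S\|_\infty\le\|S\|.$$

For $u\in L^\infty(\Omega)$, define the multiplication, Toeplitz and Hankel operators by
$$M_u:A^2\to L^2,\quad M_uf=uf,\qquad T_u=PM_u,\qquad H_u=M_u-T_u .$$
Each has norm at most $\|u\|_\infty$. We regard operators on $A^2$ also as operators from $A^2$ to $L^2$. Let $\mathscr T(\overline\Omega)$ be the norm-closed algebra generated by $\{T_\phi:\phi\in C(\overline\Omega)\}$.

When $\Omega$ is pseudoconvex, the $\bar\partial$-Neumann operator $N$ is the inverse of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on square-integrable $(0,1)$-forms. The following analogue of the Axler–Zheng theorem [2] is the main result of [6].

**Theorem A (Čučković–Şahutoğlu).** *Let $\Omega\subset\mathbb C^n$ be a smooth bounded pseudoconvex domain on which $N$ is compact. If $T\in\mathscr T(\overline\Omega)$ and $\lim_{w\to p}\widetilde T(w)=0$ for every $p\in b\Omega$, then $T$ is compact.*

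### Earlier proofs

The original proof [6] computes the boundary values of Berezin transforms at strongly pseudoconvex points. It uses:

- Bell's theorem on the boundary smoothness of the Bergman kernel off the diagonal [4];
- the Kohn–Nirenberg regularity theorem [10], which supplies Bell's hypothesis (Condition R);
- Pflug's theorem that $\|K_w\|\to\infty$ at the boundary [11];
- the theorem of Şahutoğlu and Straube that compactness of $N$ makes the strongly pseudoconvex points dense [13].

Bell's theorem can be replaced by a peak-function argument of Arazy and Engliš [1]; see [8] and the introduction of [12]. That route to Theorem A still needs the density theorem, as well as the existence of peak functions. An essential norm version of Theorem A is proved in [7]. An abstract generalization in Kreutzer's master's thesis is reported in [8]; we have not seen the thesis.

The simplest earlier route we know comes from Tikaradze's note [15], which treats boundary values of the Berezin transform through Hankel operators and semicommutators. When $N$ is compact, this works at every boundary point, so strongly pseudoconvex points are no longer needed.

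The arguments of [6, 7, 8, 15] all discard compact error terms by using
$$k_w\to0\ \text{ weakly as }w\to p,\tag{W}$$
either at all boundary points $p$ or at the strongly pseudoconvex ones. Statement (W) is itself a substantial result in several complex variables. It is proved by combining the blow-up of the kernel with an approximation theorem obtained from $\bar\partial$-estimates (see [8]), or from hyperconvexity and estimates for the pluricomplex Green function [12, Lemma 1]. Without boundary regularity it can fail even when $N$ is compact [7, Remark 1].

### What is new

We replace (W), and all the theory behind it, by one application of the Cauchy–Schwarz inequality, namely (2) below. We never compute a boundary value of a Berezin transform. The argument proves more than Theorem A.

**Theorem B.** *Let $\Omega\subset\mathbb C^n$ be any bounded domain on which $H_{\bar z_1},\dots,H_{\bar z_n}$ are compact. This includes every bounded pseudoconvex domain, smooth or not, on which $N$ is compact. Then for every $T\in\mathscr T(\overline\Omega)$,*
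$$T-M_{\widetilde T}:A^2\to L^2\quad\text{is compact.}$$
*In particular, if $\lim_{w\to p}\widetilde T(w)=0$ for every $p\in b\Omega$, then $T$ is compact.*

Apart from elementary Hilbert space theory, the proof uses only dominated convergence and the Stone–Weierstrass theorem.

Several ingredients are known. Lemma 2 is standard (see [14, Proposition 4.1]), and we prove it only to keep the paper self-contained. Reordering products of multipliers and their adjoints, so that the Berezin transform becomes explicit, is a familiar device; see Davidson and Douglas [9, §§1 and 3] and compare [15]. Axler and Zheng [3] compared an operator on the disc with the Toeplitz operator of its Berezin transform. Inequality (2) is related to Berezin's trace formula $\operatorname{tr}C=\int\widetilde C(w)\|K_w\|^2\,dV(w)$ [5]. To our knowledge, the use of Lemma 1(b) in place of (W), and Theorem B in this generality, are new.

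## 2. The proof

Recall that a bounded operator between Hilbert spaces is compact if and only if it sends weakly null sequences to norm null sequences. The compact operators are the norm closure of the finite-rank operators.

**Lemma 1.** *On any bounded domain, $M_u:A^2\to L^2$ is compact in each of the following cases:*

*(a) $u$ is bounded and continuous on $\Omega$ and tends to $0$ at every boundary point;*

*(b) $u=\widetilde C$ for a compact operator $C$ on $A^2$.*

*Proof.* Suppose first that $u\in L^\infty(\Omega)$ satisfies
$$\int_\Omega|u(w)|^2\,\|K_w\|^2\,dV(w)<\infty.\tag{1}$$
If $f_m\to0$ weakly in $A^2$ and $\|f_m\|\le1$, then $f_m(w)=\langle f_m,K_w\rangle\to0$ and $|f_m(w)|\le\|K_w\|$. By dominated convergence, $\|uf_m\|\to0$. So $M_u$ is compact.

(a) For $\varepsilon>0$, the set $E=\{|u|\ge\varepsilon\}$ is a compact subset of $\Omega$. Hence $u\chi_E$ satisfies (1), and $\|M_u-M_{u\chi_E}\|\le\varepsilon$.

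(b) The map $C\mapsto M_{\widetilde C}$ is linear and contractive, so it suffices to treat a rank-one operator $Cf=\langle f,h\rangle g$ with $g,h\in A^2$. For this operator,
$$|\widetilde C(w)|\,\|K_w\|=|\langle k_w,h\rangle|\,|\langle g,K_w\rangle|\le\|h\|\,|g(w)|.\tag{2}$$
Since $g\in L^2$, the function $\widetilde C$ satisfies (1). ∎

**Lemma 2.** *If $\Omega$ is bounded and pseudoconvex and $N$ is compact, then each $H_{\bar z_j}$ is compact.*

*Proof.* For $f\in A^2$, put $v=H_{\bar z_j}f$ and $\alpha=\bar\partial v=f\,d\bar z_j$. In the identity
$$\alpha=\bar\partial\bar\partial^*N\alpha+\bar\partial^*\bar\partial N\alpha,$$
the last term is $\bar\partial$-closed because the other two are. It also lies in the range of $\bar\partial^*$, which is orthogonal to $\ker\bar\partial$, so it is zero. Thus $v-\bar\partial^*N\alpha\in\ker\bar\partial=A^2$. Both $v$ and $\bar\partial^*N\alpha$ are orthogonal to $A^2$, so $v=\bar\partial^*N\alpha$ (Kohn's formula). Consequently
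$$\|v\|^2=\langle\bar\partial v,N\alpha\rangle=\langle\alpha,N\alpha\rangle .$$
As $f$ runs through a weakly null sequence, so does $\alpha$. Then $\|N\alpha\|\to0$, and hence $\|v\|\to0$. ∎

**Proof of Theorems A and B.** By Lemma 2, in either theorem every $H_{\bar z_j}$ is compact. For bounded operators $X,Y:A^2\to L^2$, write $X\equiv Y$ if $X-Y$ is compact. We claim that
$$T\equiv M_{\widetilde T}\qquad\text{for all }T\in\mathscr T(\overline\Omega).\tag{3}$$

Call a product $W=T_{\zeta_1}\cdots T_{\zeta_m}$ a *word* if $m\ge0$ and each $\zeta_i$ is one of the functions $z_1,\dots,z_n,\bar z_1,\dots,\bar z_n$. The closed linear span of the words is an algebra. It contains $T_{z^a\bar z^b}=T_{z^b}^*T_{z^a}$ for all multi-indices $a,b$, so by the Stone–Weierstrass theorem it equals $\mathscr T(\overline\Omega)$. Both sides of (3) are linear and norm-continuous in $T$. It therefore suffices to prove (3) for a word $W$.

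Write $\zeta_1\cdots\zeta_m=z^a\bar z^b$. Each $H_{\zeta_i}$ is compact, since $H_{z_j}=0$. For a bounded operator $S$ on $A^2$ and $u\in L^\infty(\Omega)$ we have
$$T_\zeta S-M_{\zeta u}=\zeta\,(S-M_u)-H_\zeta S,$$
and multiplication by $\zeta$ is bounded on $L^2$. Induction on $m$ gives
$$W\equiv M_{z^a\bar z^b}.$$

The same holds for the rearranged word $W_0=T_{z^a}T_{z^b}^*$, so $W-W_0$ is compact. For a holomorphic polynomial $q$, the identity $\langle qf,K_w\rangle=q(w)f(w)$ says that $T_q^*k_w=\overline{q(w)}\,k_w$. Hence
$$\widetilde{W_0}(w)=\langle T_{z^b}^*k_w,\,T_{z^a}^*k_w\rangle=w^a\bar w^b .$$
Applying Lemma 1(b) to $C=W-W_0$, we obtain
$$W\equiv M_{z^a\bar z^b}=M_{\widetilde{W_0}}\equiv M_{\widetilde W}.$$
This proves (3).

Finally, if $\widetilde T$ tends to $0$ at every boundary point, then $M_{\widetilde T}$ is compact by Lemma 1(a). By (3), $T$ is compact. ∎

## 3. Remarks

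**1. The proof does not contain (W) in disguise.** Let $\Omega$ be the unit ball of $\mathbb C^2$ with the hyperplane $\{z_1=0\}$ removed. Then $N$ is compact, but $\Omega$ has the same Bergman kernel as the ball, so (W) fails at $0\in b\Omega$ [7, Remark 1]. Theorem B applies to this domain. Lemma 1(b) is what remains true of (W) on an arbitrary bounded domain: $\widetilde C$ need not vanish at the boundary, but multiplication by it is always compact from $A^2$ to $L^2$.

**2. The hypothesis of Theorem B is necessary for (3).** For $T=T_{\bar z_j}$ we have $\widetilde T=\bar z_j$, so $T-M_{\widetilde T}=-H_{\bar z_j}$. Thus (3) holds on a bounded domain if and only if all the $H_{\bar z_j}$ are compact.

**3. An essential norm bound.** Under the hypothesis of Theorem B, let $T\in\mathscr T(\overline\Omega)$ and let $E\subset\Omega$ be compact. The function $\widetilde T\chi_E$ satisfies (1). Applying $P$ to (3) therefore shows that $T-T_{\widetilde T\chi_{\Omega\setminus E}}$ is compact. Letting $E$ exhaust $\Omega$ gives
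$$\|T\|_e\le\limsup_{w\to b\Omega}|\widetilde T(w)|.$$
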